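\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\oO}{\overline\Omega}
\newcommand{\crit}{{2^\sharp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathbf A}
\newcommand{\Sol}{\mathcal S_{\A,\Lambda}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title[Optimal a priori bounds]{Optimal a priori bounds in terms of the energy for critical polyharmonic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study possibly sign-changing solutions of the Dirichlet problem for $Lu=|u|^{\crit-2}u$ in a smooth bounded domain of $\R^n$, where $L$ is $(-\Delta)^k$ plus an operator of order $2p<2k$. Carletti and Premoselli proved that bounded energy implies uniform bounds if $n>6k-4p$ and a sign condition holds. When the symbol of order $2p$ is semidefinite and nowhere trivial, we prove that solutions of energy at most $\Lambda$ satisfy
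\[ \|u\|_{L^\infty}\le\exp\big(Cq^{\Lambda/E}\big),\qquad q=\frac{n-2k}{n-6k+4p}, \]
where $E$ is the energy of the standard bubble. For all $k$ and $p$, this bound is optimal up to the value of $C$, and the range of dimensions is optimal. We also weaken the sign condition. For $p=0$ the new condition is generic, and it is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Fix integers $0\le p<k<\frac n2$ and a smooth bounded domain $\Omega\subset\R^n$ with outer normal $\nu$. With $\crit=\frac{2n}{n-2k}$, consider the problem
\begin{equation}\label{eq}
Lu:=(-\Delta)^ku+\sum_{l=0}^p(-1)^l\nabla^l\big(A_l(\nabla^lu)\big)=|u|^{\crit-2}u,\qquad u\in H^k_0(\Omega).
\end{equation}
As in \cite{CP}, $A_l$ is a symmetric bilinear form on $l$-tensors, of class $C^{\max(l,1)}(\oO)$. We write $\A=(A_0,\dots,A_p)$, and $\|\A\|$ for the sum of the corresponding norms. Let $\Sol$ be the set of solutions of \eqref{eq} whose energy $\int_\Omega|\nabla^ku|^2$ is at most $\Lambda$.

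Carletti and Premoselli \cite[Theorem 1.1]{CP} showed that, if $n>6k-4p$ and $\A_*$ satisfies a sign condition recalled below, then
\begin{equation}\label{stable}
\text{for each $\Lambda$ there is $\delta>0$ such that }\bigcup_{\|\A-\A_*\|<\delta}\Sol\text{ is bounded in }L^\infty(\Omega).
\end{equation}
Their argument is by contradiction and does not say how the bound depends on $\Lambda$. Our main result determines this dependence. Let $U_0$ be a positive radial solution of $(-\Delta)^kU_0=U_0^{\crit-1}$ in $\R^n$, and set
\[
E=\int_{\R^n}|\nabla^kU_0|^2,\qquad q=\frac{n-2k}{n-6k+4p},\qquad \sigma(x,\xi)=A_p(x)(\xi^{\otimes p},\xi^{\otimes p}).
\]

\begin{theorem}\label{main}
Let $n>6k-4p$ and $M\ge1$. Assume that $\|\A\|\le M$ and that, for every $x\in\oO$,
\begin{equation}\label{semi}
\sigma(x,\cdot)\text{ does not change sign}\quad\text{and}\quad\max_{|\xi|=1}|\sigma(x,\xi)|\ge1/M.
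\end{equation}
There is $C=C(\Omega,k,M)$ such that, for all $\Lambda>0$ and all $u\in\Sol$,
\begin{equation}\label{bound}
\|u\|_{L^\infty(\Omega)}\le\exp\big(Cq^{\Lambda/E}\big).
\end{equation}
\end{theorem}

By elliptic estimates, \eqref{bound} also holds in $C^{2k-1}(\oO)$. It holds in $C^{2k}(\oO)$ if $p=0$, or if the $\nabla^lA_l$ are bounded in a H\"older space. Theorem \ref{sharp} below shows that \eqref{bound} is optimal.

We next allow $\sigma$ to vanish and to change sign. A \emph{profile at $x\in\oO$} is a nonzero solution $v\in D^{k,2}(\mathcal U)$ of $(-\Delta)^kv=|v|^{\crit-2}v$ with $\nabla^pv\in L^2$, extended by zero. Here $\mathcal U$ is $\R^n$ or, if $x\in\partial\Omega$, possibly the half-space $\{y\cdot\nu(x)<0\}$, and $D^{k,2}(\mathcal U)$ is the completion of $C_c^\infty(\mathcal U)$ for the norm $\|\nabla^k\cdot\|_2$. Let $\mathcal F_x$ be the family of polynomials
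\[
\pm\sigma(x,\cdot)\quad\text{and}\quad-e\cdot\nabla_x\sigma(x,\cdot),\qquad\text{where $|e|=1$, and $e\cdot\nu(x)<0$ if $x\in\partial\Omega$}.
\]

\begin{theorem}\label{weak}
Let $n>6k-4p$, and let $\mathcal F_x$ be the families associated with $\A_*$.
\begin{enumerate}
\item[i)] Assume that for every $x\in\oO$ there is $P\in\mathcal F_x$ such that $\int P|\hat v|^2d\xi>0$ for all profiles $v$ at $x$. Then \eqref{stable} holds.
\item[ii)] Assume that for every $x\in\oO$ some $P\in\mathcal F_x$ is positive on $\R^n\setminus\{0\}$. Then there are $\delta,C>0$, independent of $\Lambda$, such that \eqref{bound} holds whenever $\|\A-\A_*\|<\delta$, with $q$ replaced by $q_1=\frac{n-2k+2}{n-6k+4p}$.
\end{enumerate}
\end{theorem}

The sign condition of \cite{CP}, with boundary profiles placed in the tangent half-space, is the case of i) in which $P=\sigma(x,\cdot)$ for all $x$, or $P=-\sigma(x,\cdot)$ for all $x$. For $p=0$ it says that $A_0$ has no zero in $\oO$. In that case we find exactly which zeros are allowed.

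\begin{theorem}\label{iff}
Let $p=0$, $n>6k$ and $\A_*=h\in C^1(\oO)$. Call a zero $x\in\oO$ of $h$ \emph{exceptional} if $\nabla h(x)=0$, or if $x\in\partial\Omega$ and $\nabla h(x)$ is a negative multiple of $\nu(x)$. Then \eqref{stable} holds if and only if $h$ has no exceptional zero, and in that case the conclusion of Theorem \ref{weak} ii) holds.
\end{theorem}

Potentials without exceptional zeros form an open subset of $C^1(\oO)$, which is dense by Sard's theorem.

\subsection{Application to Br\'ezis--Nirenberg type problems}

Let $L_\lambda=(-\Delta)^k-\lambda(-\Delta)^p$. For $k=1$ this is the operator of \cite{BN}. Theorem \ref{main} applies to $L_\lambda$ in any $\Omega$, for every $\lambda\ne0$, when $n>6k-4p$. These operators also show that the theorem is sharp.

\begin{theorem}\label{sharp}
Let $\Omega$ be the unit ball, and fix $\lambda>0$ small enough.
\begin{enumerate}
\item[i)] Let $n>6k-4p$. There is $c>0$ such that, for every $\Lambda\ge E+1$, problem \eqref{eq} with $L=L_\lambda$ has a solution $u$ of energy at most $\Lambda$ with $\|u\|_{L^\infty}\ge\exp(cq^{\Lambda/E})$.
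\item[ii)] Let $2k<n\le6k-4p$. There are functions $h_j\ge0$ converging in $C^1(\oO)$, and solutions $u_j$ of \eqref{eq} with $L=L_\lambda-h_j$, such that the energies of the $u_j$ are bounded and $\|u_j\|_{L^\infty}\to\infty$.
\end{enumerate}
\end{theorem}

In the setting of i) we therefore have
\[
\log\log\sup_{u\in\Sol}\|u\|_{L^\infty}=\frac{\log q}{E}\,\Lambda+O(1)\qquad\text{as }\Lambda\to\infty .
\]

\subsection{Discussion of our results}

Bounds for solutions of bounded energy go back to Devillanova and Solimini \cite{DS}, for $-\Delta-\lambda$ with $\lambda>0$ and $n\ge7$. The closest work to ours is \cite{CP}. For $k=1$, see also \cite{PV} on closed manifolds, and \cite{CAP,HLWW} for low-energy and one-bubble solutions. We know of no earlier bound that is explicit in $\Lambda$, even for $k=1$.

For $k=1$, towers of bubbles were built as $\lambda\to0$ in \cite{IV,Pre}. Theorem \ref{sharp} i) requires arbitrarily many bubbles for a single operator. The condition $n>6k-4p$ was known to be sharp for $k=1$ (see the references in \cite[Section 1.3]{CP}), and was expected there to be sharp for $k\ge2$. Theorem \ref{sharp} ii) confirms this for \cite[Theorem 1.1]{CP}.

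For $p=0$, condition \eqref{semi} is the hypothesis of \cite{CP}. For $p\ge1$ it covers all the examples given there, including the anisotropic ones, but it is formally stronger. Under a condition on profiles alone we obtain only \eqref{stable}. We do not claim that the rate $q_1$ is optimal, nor that the condition in Theorem \ref{weak} i) is necessary when $p\ge1$.

\subsection{Strategy of proof and organisation of the paper}

The constants in a Struwe decomposition depend on $\Lambda$ in an unknown way, so we avoid it in the proof of Theorem \ref{main}. We work with the decreasing rearrangement of $u$, which satisfies a convolution inequality in one variable with constants independent of $\Lambda$. We deduce that, below a scale $r$, the solution must concentrate again by scale roughly $r^q$, unless it is already bounded at scale $r$. Each concentration costs almost $E$.

From \cite{DS} we take the idea of writing a Pohozaev identity around the largest bubble, with boundary terms on a shell free of concentration. From \cite{CP} we take the idea of placing the centre of dilation on either side of $\partial\Omega$. The use of translations to detect $\nabla A_p$ is the classical Kazdan--Warner argument.

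Section \ref{sec:prelim} contains linear estimates and Section \ref{sec:neck} the key proposition. Theorems \ref{main} and \ref{weak} are proved in Section \ref{sec:proof}, Theorem \ref{iff} in Section \ref{sec:iff}, and Theorem \ref{sharp} in Section \ref{sec:sharp}.

\section{Preliminary results}\label{sec:prelim}

Throughout the paper,
\[
a=\tfrac{n-2k}2,\quad m=2(k-p),\quad\gamma=\crit-1,\quad f(u)=|u|^{\gamma-1}u .
\]
Thus $a\gamma=n-a=a+2k$, and $n>6k-4p$ means $a>m$. Writing $q_0=q$, we have $q_\kappa=\frac{a+\kappa}{a-m}$ for $\kappa\in\{0,1\}$. In Sections \ref{sec:prelim}--\ref{sec:proof} we assume $a>m$ and $\|\A\|\le M$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $\Omega,k,M$.

Functions in $H^k_0(\Omega)$ are extended by zero. Solutions of \eqref{eq} are the critical points of
\[
I(u)=\int_\Omega\Big(\frac12|\nabla^ku|^2+\frac12\sum_{l\le p}A_l(\nabla^lu,\nabla^lu)-\frac{|u|^\crit}{\crit}\Big)dx,
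\]
and by standard regularity theory they lie in $W^{2k,s}(\Omega)$ for all $s<\infty$ (see \cite{Maz}). For compactly supported $v\in H^k(\R^n)$ and any ball $B$ we have the sharp Sobolev inequality and its scale-invariant exterior version:
\begin{equation}\label{sob}
\int|v|^\crit\le E\Big(\frac{\|\nabla^kv\|_2^2}{E}\Big)^{\crit/2},\qquad
\|v\|_{L^\crit(\R^n\setminus B)}\le C\|\nabla^kv\|_{L^2(\R^n\setminus B)}.
\end{equation}
The Dirichlet Green function of $(-\Delta)^k$ in $\Omega$ satisfies (see \cite[Chapter 4]{GGS})
\begin{equation}\label{green}
|\nabla_x^lG(x,y)|\le C|x-y|^{-2a-l},\qquad0\le l<2k.
\end{equation}
Finally, $U_0$ is \emph{nondegenerate} \cite{BWW}: the solutions in $D^{k,2}(\R^n)$ of $(-\Delta)^k\phi=f'(U_0)\phi$ are spanned by the $\partial_iU_0$ and $aU_0+x\cdot\nabla U_0$.

\begin{lemma}\label{local}
There are $r_0,\ve_0>0$ with the following property. Let $u$ solve \eqref{eq}, $x\in\R^n$ and $r\le r_0$. If $|u|\le r^{-a}$ in $B(x,r)$, or if $\|u\|_{L^\crit(B(x,r))}\le\ve_0$, then
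\[
|\nabla^lu|\le Cr^{-n-l}\int_{B(x,r)}|u|\quad\text{in }\Omega\cap B(x,r/2),\qquad0\le l<2k.
\]
\end{lemma}

\begin{proof}
In the first case $u$ solves a linear Dirichlet problem whose coefficients are bounded after rescaling, and the local estimates of \cite{ADN} apply.

In the second case, let $y$ maximise $(r-|y-x|)^a|u(y)|$ on $B(x,r)$, and let $\rho=(r-|y-x|)/2$. Then $|u|\le2^a|u(y)|=:\rho_1^{-a}$ on $B(y,\rho)$. If $\rho_1\le\rho$, the first case on $B(y,\rho_1)$ gives $2^{-a}\le C\ve_0$, which is false for small $\ve_0$. So the maximum is at most $1$, and the first case applies on all balls of radius $r/4$ centred in $B(x,r/2)$.
\end{proof}

\begin{lemma}\label{riesz}
Let $v\in H^k_0(\Omega)$ belong to $W^{2k,s}(\Omega)$ for all $s<\infty$, and vanish outside a ball $B$ of small enough radius $r$. Then
\[
|\nabla^lv(x)|\le C\int_\Omega|x-y|^{-2a-l}|Lv(y)|\,dy,\qquad x\in\Omega,\quad0\le l<2k.
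\]
\end{lemma}

\begin{proof}
On $\Omega\cap B$, let $J_sh(x)=\int_{\Omega\cap B}|x-y|^{s-n}|h(y)|dy$ and $h=(-\Delta)^kv$. By \eqref{green}, $|\nabla^lv|\le CJ_{2k-l}h$. The operator $L-(-\Delta)^k$ has bounded coefficients and order at most $2k-2$, so $|h|\le|Lv|+CJ_2h$. Since $n>2k+2$, we have $J_sJ_2h\le CJ_{s+2}h\le Cr^2J_sh$ for $1\le s\le2k$. Hence $J_sh\le2J_s(Lv)$ when $r$ is small.
\end{proof}

Let $g^*$ be the decreasing rearrangement of $|g|$, and let $g^{**}(s)=\frac1s\sup_{|S|=s}\int_S|g|$, so that $g^*\le g^{**}$. For $g\ge0$ and $0<\alpha<n$, O'Neil's inequality \cite{ON} and the Hardy--Littlewood inequality bound, respectively, the two terms on the left of
\begin{equation}\label{oneil}
(|\cdot|^{-\alpha}*g)^{**}(\rho^n)+\sup_x\int_{|x-y|\ge\rho}\frac{g(y)\,dy}{|x-y|^\alpha}\le C\int_0^\infty\frac{g^*(s)\,ds}{\max(\rho^n,s)^{\alpha/n}}.
\end{equation}

\section{Quantitative estimates below a neck}\label{sec:neck}

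Let $u\in\Sol$ be nonzero. We may assume $\Lambda\ge2$. Let $x_0$ be a maximum point of $|u|$, and write
\[
|u(x_0)|=e^{aT},\qquad B_t=B(x_0,e^{-t}),\qquad F(t)=\int_{\Omega\setminus B_t}|\nabla^ku|^2 .
\]
Fix a radial mollifier $\varphi\ge0$ supported in the unit ball, and let $\varphi_\theta=\theta^{-n}\varphi(\cdot/\theta)$. The next result describes the largest concentration enclosed by an annulus of small energy. Its constants grow only like powers of the logarithm of the scale.

\begin{proposition}\label{neck}
There are $\ve,c,C>0$ with the following property. Assume that $C\le t\le T-2$, that $t'\ge qt$, and that
\begin{equation}\label{hyp}
F(\tau)\le\tau\ \text{ for all }\tau\ge t,\qquad\|u\|_{L^\crit(B_t\setminus B_{t'})}\le\ve.
\end{equation}
Then there are $y\in\oO$ and $\tau_*\ge t'-C\log t'$ as follows. Set $\mu=e^{-\tau_*}$ and $K=\min(\tau_*,\Lambda)$. For each $\kappa\in\{0,1\}$ there are $R\le\mu^{1/3}$ and $z\in H^k_0(\Omega)$, supported in $B(y,5R)$, such that $z$ and $Z=\mu^az(y+\mu\,\cdot)$ satisfy:
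\begin{enumerate}
\item[(a)] $\|\nabla^pZ\|_s\le K^C$ for $2-c\le s\le2$, $\|\nabla^kZ\|_2^2\le\Lambda+1$, and $\mu^{a+2k}|Lz-f(z)|\le C\mu^c$ in $\Omega$;
\item[(b)] $|Z*\varphi_\theta(0)|\ge\ve$ for some $\theta\in[K^{-C},1]$;
\item[(c)] with $\omega=R+\kappa\operatorname{osc}_{\oO\cap B(y,5R)}\nabla A_p$,
\[
\int P|\hat Z|^2d\xi\le C\omega\|\nabla^pZ\|_2^2+K^Ce^{-(a-m)(\tau_*-q_\kappa t)}.
\]
Here $P=\pm\sigma(y,\cdot)$ if $\kappa=0$. If $\kappa=1$, then $P=-e\cdot\nabla_x\sigma(y,\cdot)$, for any unit vector $e$ such that $e\cdot\nu<0$ on $\partial\Omega\cap B(y,5R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first fix $\ve\le\ve_0$ small, and then take $t$ large. Let $r=e^{-t}$.

\smallskip\noindent\textbf{Step 1: a one-dimensional inequality.}
By Lemma \ref{local}, $|\nabla^lu|\le Cr^{-a-l}$ for $l<2k$ and $r/8\le|x-x_0|\le r/2$. Let $v=\chi u$, where $\chi$ is a cut-off equal to $1$ on $B(x_0,r/4)$ and supported in $B(x_0,r/2)$. Then
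\[
|Lv|\le g:=|v|^\gamma+Cr^{-a\gamma}\mathbf 1_{B_t}.
\]
For $\tau\in\R$ and $l<2k$ define
\[
w(\tau)=e^{-a\tau}v^{**}(e^{-n\tau}),\qquad W_l(\tau)=e^{-(a+l)\tau}\int_0^\infty\frac{g^*(s)\,ds}{\max(e^{-n\tau},s)^{(2a+l)/n}}.
\]
Lemma \ref{riesz} and \eqref{oneil} give
\begin{equation}\label{rearr}
|\nabla^lv|^{**}(e^{-n\tau})\le Ce^{(a+l)\tau}W_l(\tau),\qquad l\le k,
\end{equation}
and in particular $w\le CW_0$. The substitution $s=e^{-n\varsigma}$ gives
\begin{equation}\label{conv}
W_l(\tau)\le C\int_\R\min\big(e^{-(a+l)(\tau-\varsigma)},e^{-a(\varsigma-\tau)}\big)\big(w(\varsigma)^\gamma+e^{-a\gamma|\varsigma-t|}\big)d\varsigma.
\end{equation}

Summing H\"older's inequality over the annuli $B_{\tau+j}\setminus B_{\tau+j+1}$, and using \eqref{sob} and \eqref{hyp}, we find $\int_{B_\tau}|u|\le Ce^{-(n-a)\tau}\min(\tau,\Lambda)$ for $\tau\ge t$. Split any set of measure $e^{-n\tau}$ into its parts inside and outside $B_\tau$, or inside and outside $B_{t'}$. This yields
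\begin{equation}\label{crude}
w(\tau)\le C\min(\tau,\Lambda)\ \ (\tau\ge t),\qquad w(\tau)\le\ve+Ct'e^{-(n-a)(t'-\tau)}\ \ (\tau\in\R).
\end{equation}
Lemma \ref{local} on $B_T$ gives $w(T)\ge c$, with $c$ independent of $\ve$. Also $w(\tau)\le\|v\|_1e^{(n-a)\tau}$. So for small $\ve$ there is a least $\tau_*$ with $w(\tau_*)=2\ve$. By \eqref{crude},
\[
\tau_*\ge t'-C\log t'\ge\tfrac{1+q}2\,t .
\]
From now on $X\preceq Y$ means $X\le K^CY$.

Fix $b<a$ with $b\gamma>a+1$, and let
\[
S=\sup_{\tau\le\tau_*}\frac{w(\tau)}{e^{-b|\tau-t|}+e^{-b(\tau_*-\tau)}}<\infty .
\]
We have $w\le2\ve$ on $(-\infty,\tau_*]$, and $w(\tau)\le CK(1+\tau-\tau_*)$ for $\tau\ge\tau_*$. Hence \eqref{conv} gives $S\le C_1\ve^{\gamma-1}S+CK^\gamma$, with $C_1$ independent of $\ve$. We fix $\ve$ so that $C_1\ve^{\gamma-1}\le\frac12$, and get $S\preceq1$. Inserting this in \eqref{conv}, and using $b\gamma>a+1$, we obtain
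\begin{equation}\label{decay}
W_l(\tau)\preceq\begin{cases}e^{-(a+\min(l,1))(\tau-t)}+e^{-a(\tau_*-\tau)},&t\le\tau\le\tau_*,\\(1+\tau-\tau_*)^\gamma,&\tau\ge\tau_*.\end{cases}
\end{equation}

\smallskip\noindent\textbf{Step 2: choice of $y$ and $R$.}
The map $g\mapsto g^{**}(\mu^n)$ is a translation-invariant norm. By \eqref{rearr} and \eqref{decay},
\[
(v-v*\varphi_{\theta\mu})^{**}(\mu^n)\le\theta\mu|\nabla v|^{**}(\mu^n)\preceq\theta\mu^{-a}.
\]
Choose $\theta=K^{-C}$ so that the left side is at most $\ve\mu^{-a}$. Since $v^{**}(\mu^n)=2\ve\mu^{-a}$ and $v$ vanishes outside $\Omega$, some $y\in\oO$ satisfies
\begin{equation}\label{mass}
|v*\varphi_{\theta\mu}(y)|\ge\ve\mu^{-a}.
\end{equation}
Outside $B(x_0,r/8)$ we have $|v|\le Cr^{-a}<\ve\mu^{-a}$, so $|y-x_0|\le r/8+\mu$.

Define $R=e^{-\tau_R}$ by
\begin{equation}\label{defR}
(a+\kappa)(\tau_R-t)=a(\tau_*-\tau_R),\qquad\text{that is,}\quad(R/r)^{2a+\kappa}=(\mu/r)^a.
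\end{equation}
Then $R\le\mu^{1/3}$, and both $R/r$ and $\mu/R$ are at most $\mu^c$. In particular $v=u$ on $B(y,5R)$.

\smallskip\noindent\textbf{Step 3: a shell without concentration.}
Some subinterval of $[R,5R]$ of length $R$ consists of radii $\rho$ such that $\partial B(y,\rho)$ misses $B(x_0,R)$. Outside $B(x_0,R)$ the $L^\crit$ norm of $u$ is at most $CK$. Subdividing the interval, we find a shell centred at $y$, of width $3h$ with $R\preceq h$, on which this norm is at most $\ve_0$. Let $\Sigma$ be the middle third of the shell.

Let $x\in\Sigma\cap\Omega$. By Lemma \ref{local}, \eqref{decay} and \eqref{defR}, we have $|u|\preceq v^{**}(R^n)\preceq r^{-a}$ on $B(x,h/2)$. Thus $g\preceq r^{-a-2k}$ there. Apply Lemma \ref{riesz}, and estimate the integral outside $B(x,h/2)$ by \eqref{oneil}. We get $|\nabla^lu(x)|\preceq R^{2k-l}r^{-a-2k}+R^{-a-l}W_l(\tau_R)$. Hence, on $\Sigma\cap\Omega$,
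\begin{equation}\label{shell}
|u|\preceq r^{-a},\qquad|\nabla^lu|\preceq R^{-l}r^{-a}(R/r)^\kappa\quad(1\le l<2k).
\end{equation}

Let $\zeta\ge0$ be a cut-off equal to $1$ on the ball $D$ enclosed by $\Sigma$ and to $0$ outside $D\cup\Sigma$, with $|\nabla^j\zeta|\preceq R^{-j}$. Set $z=\zeta u$. Then (b) is \eqref{mass}. By \eqref{shell}, $\int_\Sigma|\nabla^kz|^2\preceq(R/r)^{2a}$ and $|Lz-f(z)|\preceq R^{-a-2k}$. Since $K\le\tau_*$, the last two claims of (a) follow.

By \eqref{decay} and \eqref{defR}, $W_p(\tau)\preceq e^{-\frac a2(\tau_*-\tau)}$ on $[\tau_R,\tau_*]$, and $(R/r)^a\le e^{-\frac a2(\tau_*-\tau_R)}$. Use \eqref{rearr} on $D$ and \eqref{shell} on $\Sigma$. With $m_s=n-(a+p)s$ this gives
\[
\int|\nabla^pZ|^s\preceq\int_{\tau_R}^{\tau_*}e^{(m_s-\frac{as}2)(\tau_*-\tau)}d\tau+\int_0^\infty e^{-m_s\tau}(1+\tau)^{\gamma s}d\tau .
\]
Since $0<m_2=m<a$, the right side is bounded for $s$ near $2$. This proves (a).

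\smallskip\noindent\textbf{Step 4: a Pohozaev inequality.}
We choose an affine field $Y(x)=\beta(x-y)+e$ with $Y\cdot\nu<0$ on $\partial\Omega\cap B(y,5R)$. If $\kappa=1$, take $\beta=0$ and $e$ as in (c). If $\kappa=0$, take $\beta=\pm1$ and $e=-10R\nu(y')$, where $y'\in\partial\Omega\cap B(y,5R)$; take $e=0$ if there is no such point.

Let $\Phi_s$ be the flow of $\zeta Y$, and define $u_s$ by $u_s\circ\Phi_s=e^{-sa\beta\zeta}u$. For $s\ge0$ we have $\Phi_s(\Omega)\subset\Omega$, so $u_s\in H^k_0(\Omega)$. As $s\to0$, the $u_s$ are uniformly bounded, and $\|u_s-u\|_{H^{k-1}}=O(s)$ because $u\in H^k(\R^n)$. Since $I'(u)=0$,
\[
I(u_s)-I(u)=\tfrac12\|\nabla^k(u_s-u)\|_2^2+O(s^2),\qquad\text{whence}\quad\frac{d}{ds}I(u_s)\Big|_{s=0^+}\ge0 .
\]

We compute this derivative after the change of variables $\Phi_s$. On $D$ the first and last terms of $I$ are invariant, and the derivative of the integrand is
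\[
\tfrac12\sum_{l\le p}\big(2(k-l)\beta A_l+Y\cdot\nabla A_l\big)(\nabla^lu,\nabla^lu).
\]
On $\Sigma$ we have $|\nabla^j(\zeta Y)|\preceq R^{1-\kappa-j}$. So the derivative of the Jacobian is $\preceq R^{-\kappa}$. The derivative of $(\nabla^lu_s)\circ\Phi_s$ is a combination of the terms $\nabla^{l+1-j}(\zeta Y)\nabla^ju$ with $1\le j\le l$, and $\beta\nabla^{l-j}\zeta\,\nabla^ju$ with $0\le j\le l$. By \eqref{shell} it is $\preceq R^{-l}r^{-a-\kappa}$. The contribution of $\Sigma$ is therefore, in absolute value,
\[
\preceq R^n\big(R^{-2k}r^{-2a-\kappa}(R/r)^\kappa+R^{-\kappa}r^{-n}\big)\le2r^{-\kappa}(R/r)^{2a+\kappa}=2\mu^ar^{-a-\kappa}.
\]
Also $\int_\Sigma|\nabla^lz|^2\preceq R^2(R/r)^{2a}\le(\mu/r)^a$ for $l\le p$. We conclude that
\[
-\sum_{l\le p}\int_\Omega\big(2(k-l)\beta A_l+Y\cdot\nabla A_l\big)(\nabla^lz,\nabla^lz)\preceq\mu^ar^{-a-\kappa}.
\]
By Poincar\'e's inequality, the terms with $l<p$ are $O(R^2\|\nabla^pz\|_2^2)$. The coefficient of the term $l=p$ is $m\beta A_p(y)+\kappa\,e\cdot\nabla A_p(y)+O(\omega)$. Finally, $\|\nabla^pz\|_2^2=\mu^m\|\nabla^pZ\|_2^2$. Dividing by $\mu^m$ and applying Plancherel's formula proves (c).
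\end{proof}

\section{Proof of Theorems \ref{main} and \ref{weak}}\label{sec:proof}

We keep the notation of Section \ref{sec:neck}.

\begin{lemma}\label{noneck}
Assume \eqref{semi}. There is $t_*=t_*(\Omega,k,M)$ such that, if $t_*\le t\le T-2$ and $F(\tau)\le\tau$ for all $\tau\ge t$, then
\[
\|u\|_{L^\crit(B_t\setminus B_{qt+\sqrt t})}>\ve .
\]
\end{lemma}

\begin{proof}
Otherwise, apply Proposition \ref{neck} with $t'=qt+\sqrt t$ and $\kappa=0$. For large $t$ we have $\tau_*-qt\ge\frac12\sqrt t$, and therefore $\tau_*-qt\ge c\sqrt{\tau_*}$. By \eqref{semi}, (a) and (c),
\[
X:=\int|\sigma(y,\xi)||\hat Z|^2d\xi\le\tau_*^Ce^{-c\sqrt{\tau_*}} .
\]
The Remez inequality \cite{BG} implies that a nonzero polynomial $P$ of degree at most $d$ satisfies $|\{|\xi|\le1:|P|\le s\}|\le C(s/\max_{|\xi|\le1}|P|)^{1/d}$. So the cone $\{|\sigma(y,\xi)|\le s|\xi|^{2p}\}$ meets the unit ball in a set of measure at most $Cs^c$. We apply the Cauchy--Schwarz inequality on this cone and on its complement. Since $\int|\xi|^{-2p}|\hat\varphi(\theta\xi)|^2d\xi=C\theta^{2p-n}$ and $\varphi$ is radial, (a) and (b) give
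\[
\ve\le C\int|\hat Z(\xi)||\hat\varphi(\theta\xi)|\,d\xi\le\tau_*^C\big(s^{c}+s^{-1/2}X^{1/2}\big).
\]
Take $s$ to be a large negative power of $\tau_*$. The right side then tends to $0$ as $\tau_*\to\infty$, which is a contradiction if $t_*$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We enlarge $t_*$ when needed. Let $\vartheta=1/(2\cdot\crit)$, and let $T_0\ge t_*$ be the least number such that $F(\tau)\le\tau^\vartheta$ for all $\tau\ge T_0$. Either $T_0=t_*$ or $F(T_0)=T_0^\vartheta$. In both cases
\begin{equation}\label{T0}
T_0\le Cq^{F(T_0)/E}.
\end{equation}
For $\tau\ge T_0$, \eqref{sob} gives $\int_{\Omega\setminus B_\tau}|u|^\crit\le C\tau^{1/4}$. So $[\tau,\tau+\sqrt\tau]$ contains a point $t$ with $\int_{B_{t-2}\setminus B_{t+2}}|u|^\crit\le Ct^{-1/4}$. By Lemma \ref{local}, such a point satisfies
\begin{equation}\label{good}
|\nabla^lu|\le Ct^{-c}e^{(a+l)t}\quad\text{on }B_{t-1}\setminus B_{t+1},\qquad l\le k.
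\end{equation}
Choose successively points with property \eqref{good} such that
\[
t_0\in[T_0,2T_0],\qquad qt_i+2\sqrt{t_i}\le t_{i+1}\le qt_i+C\sqrt{t_i}.
\]
Then $t_i\ge q^it_0$. Hence $\prod_i(1+Ct_i^{-1/2})\le C$, and so $t_i\le Cq^iT_0$. Let $N\ge0$ be the first index with $t_N+3>T$.

For $i<N$, let $v_i=\chi_iu$, where $\chi_i$ is a cut-off supported in $B_{t_i}\setminus B_{t_{i+1}}$ and equal to $1$ on $B_{t_i+1}\setminus B_{t_{i+1}-1}$. Lemma \ref{noneck} with $t=t_i+1$ gives $\|v_i\|_\crit\ge\ve$, so $X_i:=\|\nabla^kv_i\|_2^2\ge c$. Test \eqref{eq} against $v_i$. Using \eqref{good} where $\chi_i$ is not constant, and Poincar\'e's inequality for the lower-order terms, we get
\[
(1-Ce^{-2t_i})X_i\le\int|v_i|^\crit+Ct_i^{-c}\le E(X_i/E)^{\crit/2}+Ct_i^{-c}.
\]
Dividing by $X_i\ge c$ gives $X_i\ge E-Ct_i^{-c}$. By \eqref{good} again, $F(t_{i+1})-F(t_i)\ge E-Ct_i^{-c}$. The errors are summable, so $\Lambda\ge F(T_0)+NE-C$. With \eqref{T0} we conclude that
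\[
T\le t_N+3\le Cq^NT_0\le Cq^{N+F(T_0)/E}\le Cq^{\Lambda/E}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Take $M=\|\A_*\|+1$. We begin with ii). Since $\oO$ is compact, there are $c_1,\delta>0$, depending on $\A_*$, with the following property. If $\|\A-\A_*\|<\delta$, $y\in\oO$ and $R<\delta$, then one of the polynomials allowed in (c) satisfies $P\ge c_1|\xi|^{2p}$, with $\kappa$ depending only on $y$. Decreasing $\delta$, we also have $C\omega\le c_1/2$ in (c).

Suppose that \eqref{hyp} holds with $t\le T-2$ large and $t'=q_1t+\sqrt t$. Then (c) gives $\|\nabla^pZ\|_2^2\le\tau_*^Ce^{-c\sqrt{\tau_*}}$, whereas (b) and the Cauchy--Schwarz inequality give $\|\nabla^pZ\|_2\ge\tau_*^{-C}$. This is impossible. So Lemma \ref{noneck} holds with $q_1$ in place of $q$, and the proof of Theorem \ref{main} applies with the same replacement.

We now prove i). Suppose that $\A_j\to\A_*$ and $u_j\in\mathcal S_{\A_j,\Lambda}$, with $T_j\to\infty$. We pass to subsequences freely. The maximum points converge, and $|u_j|^\crit dx$ converges weakly to a finite measure. Small punctured balls around the limit point have small measure. Hence there are a fixed large $t\ge\Lambda$ and $t_j'\to\infty$ for which \eqref{hyp} holds.

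Proposition \ref{neck} gives $\mu_j\to0$ and $y_j\to x\in\oO$, with $K=\Lambda$. Take the polynomial $P\in\mathcal F_x$ given by the hypothesis, and the corresponding $\kappa$. By (a) and (c),
\begin{equation}\label{limsup}
\limsup_{j\to\infty}\int P|\hat Z_j|^2\le0 .
\end{equation}

By (a), $Z_j$ is bounded in $D^{k,2}(\R^n)$, and every nonzero weak limit of translates of $Z_j$ is a translate of a profile at $x$. By (b), there is such a limit. Subtract these limits one after another. Their translations diverge from each other, so their energies add up, and each energy is at least $E$ by \eqref{sob}. The process therefore stops:
\[
Z_j=\sum_{i=1}^Nv^i(\cdot-y^i_j)+\rho_j,\qquad1\le N\le(\Lambda+1)/E,
\]
where the $v^i$ are profiles at $x$, and every sequence of translates of $\rho_j$ tends weakly to $0$.

The sequence $\nabla^p\rho_j$ is bounded in $H^1\cap L^{2-c}$, and its $L^2$ norm on unit balls tends to $0$ uniformly. By Lions' lemma \cite[Lemma I.1]{Lions}, it tends to $0$ in $L^s$ for $2<s<\frac{2n}{n-2}$. By interpolation it tends to $0$ in $L^2$. Thus $\int P|\hat Z_j|^2\to\sum_i\int P|\hat v^i|^2>0$, which contradicts \eqref{limsup}.
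\end{proof}

\section{Proof of Theorem \ref{iff}}\label{sec:iff}

If $h$ has no exceptional zero, each $\mathcal F_x$ contains a positive constant, and Theorem \ref{weak} ii) applies. Assume now that $x_0$ is an exceptional zero, and let $d=\operatorname{dist}(\cdot,\partial\Omega)$.

The function $h$ agrees to first order at $x_0$ with $c_0d+|x-x_0|^2$, for some $c_0\ge0$. After an arbitrarily small change in $C^1(\oO)$ we may thus assume that $h(x_0)=0$ and $h\ge|x-x_0|^2$ near $x_0$. Adding a small positive multiple of $|x-x_0|^2$ strictly raises all eigenvalues, so we may also assume that $(-\Delta)^k+h$ is invertible. By a diagonal argument, it is enough to find solutions for the potentials $h-\epsilon$ that blow up as $\epsilon\to0^+$, with energies tending to $E$. Let $I_\epsilon$ be the corresponding functional. In this section $\|\cdot\|=\|\nabla^k\cdot\|_2$, and constants may depend on $h$.

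\smallskip\noindent\textbf{Step 1: reduction.}
Let $U=\mu^{-a}U_0((\cdot-y)/\mu)$, let $\Pi U$ be its orthogonal projection onto $H^k_0(\Omega)$, and let $\psi=U-\Pi U$. We take $0\le\epsilon\le\rho$ and $(y,\mu)$ in
\[
\mathcal M=\{y\in\Omega,\ |y-x_0|\le\rho,\ 0<\mu\le\rho\,d(y)\}.
\]
As $\rho\to0$, both $\|\psi\|$ and $\|I_\epsilon'(\Pi U)\|$ tend to $0$ uniformly.

For small $\rho$, the form $I_\epsilon''(\Pi U)$ is uniformly invertible on the orthogonal complement of $\Pi\partial_\mu U$ and the $\Pi\partial_{y_i}U$. Indeed, consider a normalised sequence of approximate null vectors as $\rho\to0$. It tends weakly to $0$ in $\Omega$ because $(-\Delta)^k+h$ is invertible, and after rescaling because $U_0$ is nondegenerate. It then tends to $0$ strongly, which is absurd.

The usual Lyapunov--Schmidt reduction, as in \cite{Rey}, therefore provides a $C^1$ correction $\phi(y,\mu)$ with $\|\phi\|\le C\|I'_\epsilon(\Pi U)\|$ and the following property. If $(y,\mu)$ is an interior critical point of
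\[
\Psi_\epsilon=I_\epsilon(\Pi U+\phi)-\tfrac knE=I_\epsilon(\Pi U)-\tfrac knE+O(\|I_\epsilon'(\Pi U)\|^2),
\]
then $\Pi U+\phi$ is a solution.

\smallskip\noindent\textbf{Step 2: expansion.}
After rescaling, $\psi/\|\psi\|$ is polyharmonic in $B(0,1/\rho)$, so it tends weakly to $0$ as $\rho\to0$. Hence $\int U^{\gamma-1}\psi^2=o(\|\psi\|^2)$ and $\|f(U)-f(\Pi U)\|_{2n/(n+2k)}=o(\|\psi\|)$. In particular $\|I_\epsilon'(\Pi U)\|\le o(\|\psi\|)+C\|(h-\epsilon)\Pi U\|_2$. Expanding the functional without potential around its critical point $U$, we obtain
\begin{equation}\label{expand}
\Psi_\epsilon=\big(\tfrac12+o(1)\big)\|\psi\|^2+\tfrac12\int_\Omega\big(h-\epsilon+O(h^2+\epsilon^2)\big)(\Pi U)^2 .
\end{equation}
By \eqref{green}, $|\Pi U|\le CU$, and $\int U^2=C\mu^{2k}$. On a fixed neighbourhood of $x_0$ we have $h-Ch^2\ge\frac12|x-x_0|^2$. Its complement contributes $O(\mu^{2a})=o(\mu^{2k+2})$, since $n>6k$. Integrating the positive term over $B(y,\mu)$ only, we get, for a fixed small $\rho$,
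\begin{equation}\label{lower}
\Psi_\epsilon\ge\tfrac14\|\psi\|^2+\mu^{2k}\big(c|y-x_0|^2+c\mu^2-C\epsilon\big)\quad\text{on }\mathcal M.
\end{equation}

\smallskip\noindent\textbf{Step 3: minimisation.}
Let $\epsilon>0$ be small. Fix $y\in\Omega$ near $x_0$ with $h(y)<\epsilon/2$, and let $\mu\to0$. Then $\|\psi\|^2=O(\mu^{2a})$, so $\Psi_\epsilon<0$ by \eqref{expand}. By \eqref{lower}, $\mu$ stays away from $0$ along a minimising sequence. So the negative infimum of $\Psi_\epsilon$ is attained, at a point where
\[
|y-x_0|^2+\mu^2+\|\psi\|^2\le C\epsilon .
\]
If $\mu=\rho\,d(y)$, then $\|\psi\|\ge c\|U\|_{L^\crit(\R^n\setminus\Omega)}\ge c(\rho)$. So for small $\epsilon$ the minimum point is interior, and it gives a solution. As $\epsilon\to0$, the quantities $\mu$, $\|\psi\|$ and $\|\phi\|$ tend to $0$. These solutions therefore blow up, with energies tending to $E$.\qed

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

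Here $n>2k$ is arbitrary, and the notation of Section \ref{sec:neck} is no longer in use. We perform a reduction in Emden--Fowler variables, as was done for $k=1$ in \cite{DDM}, with estimates that are uniform in the number of bubbles.

\subsection{The reduction}

Write $u(x)=|x|^{-a}w(t)$ with $t=-\log|x|>0$. Then $L_\lambda u=|x|^{-a-2k}(\cP-\lambda\cQ)w$, where $\cP=\pi(\partial_t)$, $\cQ=e^{-mt}Q(\partial_t)$ and
\[
\pi(s)=\prod_{j=0}^{k-1}\big((a+2j)^2-s^2\big),\qquad Q(s)=\prod_{j=0}^{p-1}(a+2j+s)\big(a+2(k-1-j)-s\big).
\]
Both operators are symmetric, and $Q(a)>0$. The energy of $u$ is $|\mathbb S^{n-1}|\int w\cP w$. Since points have zero $H^k$ capacity, solutions $w\in H^k_0(0,\infty)$ give solutions in the whole ball. Up to translation, $U_0$ becomes $V(t)=c_V(e^t+e^{-t})^{-a}$. By nondegeneracy, the kernel of $\cP-f'(V)$ in $H^k(\R)$ is $\R V'$.

Let $\cG$ be the inverse of $\cP$ on bounded functions on $(0,\infty)$, with Dirichlet conditions at $0$. It is given by convolution with the decaying fundamental solution, corrected by a combination of the $e^{-(a+2j)t}$. So its kernel, and the $t$-derivatives of order less than $2k$ of this kernel, are $O(e^{-a|t-s|})$. The correction is $O(e^{-a(t+s)})$.

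Fix a nonzero $g\ge0$ in $C_c^\infty(1,2)$, and $Z\in C_c^\infty(\R)$ with $\int ZV'=1$. Let $0=t_0<t_1<\dots<t_N$, $\ell=\min_i(t_i-t_{i-1})$ and $\beta\in\R$. For $1\le i\le N$ set $V_i=(-1)^{i-1}V(\cdot-t_i)$ and $Z_i=(-1)^{i-1}Z(\cdot-t_i)$. Define
\[
W=\cG\Big(\sum_{i=1}^Nf(V_i)+\beta g\Big),\quad\varrho=|\beta|e^{-at}+\sum_{i=1}^Ne^{-a|t-t_i|},\quad\|\phi\|_\varrho=\sup_{t\ge0}\sum_{l<2k}\frac{|\phi^{(l)}|}{\varrho}.
\]
Constants are independent of $N$, and $o(1)$ refers to the limit $\lambda+|\beta|+1/\ell\to0$, uniformly in $N$. Pointwise expansions include the derivatives of order less than $2k$. With $\alpha=c_Ve^{-at_1}$ we have
\begin{equation}\label{W}
W=\sum_iV_i+O\big((\alpha+|\beta|)e^{-at}\big).
\end{equation}

\begin{lemma}\label{LS}
If $\lambda+|\beta|+1/\ell$ is small, there are $w\in H^k_0(0,\infty)$ and $c_1,\dots,c_N\in\R$, continuous in $(t_1,\dots,t_N,\beta)$, such that
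\begin{equation}\label{proj}
\cP w-\lambda\cQ w=f(w)+\beta g+\sum_ic_iZ_i,\quad\|w-W\|_\varrho=o(1),\quad\int(w-W)Z_i=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s=\frac{1+\gamma}2$. We have $\varrho^s\le C(|\beta|e^{-ast}+\sum_ie^{-as|t-t_i|})$ and $\varrho(t')\le e^{a|t-t'|}\varrho(t)$. So $|h|\le\varrho^s+e^{-mt}\varrho$ implies $\|\cG h\|_\varrho\le C$. Consequently,
\begin{equation}\label{map}
|h|\le\min(\varrho^\gamma,\eta)+\lambda e^{-mt}\varrho\quad\Longrightarrow\quad\|\cG h\|_\varrho\le C(\eta^{1-s/\gamma}+\lambda).
\end{equation}
On pairs $(\phi,\mathbf c)\in C^{2k-1}\times\R^N$, with norm $\|\phi\|_\varrho+\max|c_i|$, consider
\[
\mathcal T(\phi,\mathbf c)=\Big(\phi-\cG\sum_i\big(f'(V_i)\phi+c_iZ_i\big),\ \big(\textstyle\int\phi Z_i\big)_i\Big).
\]
By Ascoli's theorem and \eqref{map}, $\mathcal T$ is a compact perturbation of the identity. We claim that it has a uniformly bounded inverse.

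If not, there are pairs of norm $1$ with $\mathcal T(\phi,\mathbf c)\to0$, along a sequence with $|\beta|+1/\ell\to0$. For any choice of indices $i$, a subsequence of $(-1)^{i-1}\phi(t_i+\cdot)$ and of $c_i$ converges to a solution of
\[
\cP\phi_\infty=f'(V)\phi_\infty+c_\infty Z,\qquad|\phi_\infty|\le e^{-a|t|},\qquad\textstyle\int\phi_\infty Z=0 .
\]
Testing against $V'$ gives $c_\infty=0$, and then $\phi_\infty=0$ by nondegeneracy. Thus $\max|c_i|\to0$, and $\sum_i(f'(V_i)\phi+c_iZ_i)$, which is $O(\varrho^\gamma)$, tends to $0$ uniformly. By \eqref{map}, $\|\phi\|_\varrho\to0$. This contradiction proves the claim.

With $w=W+\phi$, we must solve $\mathcal T(\phi,\mathbf c)=(\cG\mathcal N(\phi),0)$, where
\[
\mathcal N(\phi)=f(W+\phi)-\sum_i\big(f(V_i)+f'(V_i)\phi\big)+\lambda\cQ(W+\phi).
\]
By \eqref{W}, $f(W)-\sum f(V_i)$ is $O(\varrho^\gamma)$ and uniformly $o(1)$. Likewise $f'(W+\phi)-\sum f'(V_i)$ is $O(\varrho^{\gamma-1})$, and uniformly small when $\|\phi\|_\varrho$ is small. By \eqref{map}, $\|\cG\mathcal N(0)\|_\varrho=o(1)$, and $\cG\mathcal N$ has a small Lipschitz constant on a fixed small ball. The contraction principle gives the solution. It also gives continuity in the parameters, since for fixed $N$ the norms $\|\cdot\|_\varrho$ are locally uniformly equivalent.
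\end{proof}

\subsection{The reduced equations}

Let $\mathcal B(w)$ be the quadratic form in $w,\dots,w^{(2k-1)}$ such that $\mathcal B(w)'=w'\cP w$. It is constant on solutions of $\cP w=0$, and a computation on exponentials gives
\begin{equation}\label{B}
\mathcal B\Big(xe^{at}+\sum_{j<k}y_je^{-(a+2j)t}\Big)=b\,xy_0,\qquad b=-a\pi'(a)>0 .
\end{equation}
Let $\Gamma(t)=c\,e^{at}\int_1^{e^t}(s^2-1)^{k-1}s^{1-n}ds$, normalised so that $\Gamma\sim e^{at}$ at infinity. It is positive, satisfies the Dirichlet conditions, and has the form $e^{at}-b_0e^{-at}+\cdots$ with $b_0>0$. The dots denote a combination of the $e^{-(a+2j)t}$, $1\le j<k$. The Green function of the ball is positive by Boggio's formula \cite{GGS}. So $\cG g>0$, and $\cG g=b_1e^{-at}+\cdots$ for $t\ge2$, with $b_1>0$. By Lemma \ref{LS},
\begin{equation}\label{outer}
w=\alpha\Gamma+\beta\cG g+\big(o(1)+O(e^{-2(t_1-t)})\big)\varrho\quad\text{on }[0,t_1].
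\end{equation}

Let $s_0=2+\frac1{2a}\log(1+|\beta|/\alpha)$, $s_i=\frac12(t_i+t_{i+1})$ for $1\le i<N$, and $s_N=\infty$. Then $s_0\le t_1/2+C$, $\varrho(s_0)^2\le C\alpha(\alpha+|\beta|)$, and $\varrho\le Ce^{-a|t-t_i|}$ on $[s_{i-1},s_i]$. Set $\cH=\mathcal B(w)-|w|^\crit/\crit$. Multiplying \eqref{proj} by $w'$ and integrating, we get
\begin{equation}\label{reduced}
(1+o(1))c_i=\cH(s_i)-\cH(s_{i-1})-\lambda J_i,\qquad J_i=\int_{s_{i-1}}^{s_i}w'\cQ w .
\end{equation}
Here $\cH(s_N)=0$. By \eqref{W}, \eqref{B} and \eqref{outer},
\begin{equation}\label{H}
\begin{aligned}
\cH(s_0)&=b\alpha(b_1\beta-b_0\alpha)+o\big(\alpha(\alpha+|\beta|)\big),\\
\cH(s_i)&=-(bc_V^2+o(1))e^{-a(t_{i+1}-t_i)},\qquad1\le i<N.
\end{aligned}
\end{equation}
If $2a>m$, dominated convergence gives
\begin{equation}\label{J}
J_i=(D+o(1))e^{-mt_i},\qquad D=\int_\R V'\cQ V=\frac m2\int_\R V\cQ V>0 .
\end{equation}
The second formula for $D$ comes from differentiating in $\tau$ the identity $\int V(\cdot-\tau)\cQ V(\cdot-\tau)=e^{-m\tau}\int V\cQ V$. The last integral is a positive multiple of $\int|\nabla^pU_0|^2$.

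\subsection{Proof of i)}

Let $a>m$ and $\beta=0$. Put $d_1=bb_0c_V^2$, and $d_i=bc_V^2$ for $i\ge2$. Given $y_i\in[D/(2d_i),2D/d_i]$, define the $t_i$ by
\[
e^{-2at_1}=\lambda y_1e^{-mt_1},\qquad e^{-a(t_i-t_{i-1})}=\lambda y_ie^{-mt_i}\quad(i\ge2).
\]
For small $\lambda$ we have $t_i\ge qt_{i-1}$, and $\ell\to\infty$ as $\lambda\to0$, uniformly in $N$. By \eqref{reduced}--\eqref{J},
\[
(1+o(1))c_i=\lambda e^{-mt_i}\big(d_iy_i-D+o(1)\big).
\]
For $\lambda$ small, independently of $N$, the Poincar\'e--Miranda theorem gives $(y_i)$ for which all the $c_i$ vanish. We obtain a solution $u$ of \eqref{eq} with $\log\|u\|_\infty\ge at_N-C\ge cq^N$.

To estimate its energy, let $w_i$ be $w$ cut off to $[s_{i-1},s_i]$, with transitions of length $1$. Since $\varrho\le Ce^{-ct_i}$ on the transitions, \eqref{W} and \eqref{proj} give
\[
\|\cP w_i-f(w_i)\|_{L^2}+\Big|\int(w_i-V_i)Z_i\Big|\le Ce^{-ct_i},\qquad\|w_i-V_i\|_{H^k}=o(1).
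\]
By nondegeneracy, $\|\phi\|_{H^k}\le C\|(\cP-f'(V))\phi\|_{L^2}+C|\int\phi Z|$ for $\phi\in H^{2k}(\R)$. Hence $\|w_i-V_i\|_{H^k}\le Ce^{-ct_i}$. The energy of $u$ is thus at most $NE+C\sum_ie^{-ct_i}\le NE+1$. Taking $N=\lfloor(\Lambda-1)/E\rfloor$ proves i).\qed

\subsection{Proof of ii)}

Let $a\le m$ and $N=1$. We fix $\lambda$ small and let $t_1\to\infty$, with $|\beta|\le\sqrt\lambda$, so that all the $o(1)$ terms stay small. By \eqref{reduced} and \eqref{H}, $c_1$ has the sign of
\[
b\alpha(b_0\alpha-b_1\beta)+o\big(\alpha(\alpha+|\beta|)\big)-\lambda J_1,\quad\text{where }|J_1|\le C\int_0^\infty e^{-mt-2a|t-t_1|}dt .
\]

Suppose first that $2a<m$. Then $|J_1|\le C\alpha^2$. So $c_1>0$ at $\beta=0$ and $c_1<0$ at $\beta=2b_0\alpha/b_1$, and $c_1$ vanishes for some $\beta$ in between. By \eqref{outer}, $w\ge c(\alpha+\beta)$ on $[1,2]$.

Suppose now that $2a\ge m$. Fix $M_0$ with $M_0\cG g\ge2\Gamma$ on $[1,2]$. At $\beta=-M_0\alpha$ we have $J_1/\alpha^2\to+\infty$. For $2a>m$ this follows from \eqref{J}. For $2a=m$, the point $s_0$ is fixed, and \eqref{outer} gives
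\[
w'\cQ w=\alpha^2\big(aQ(a)+o(1)+O(e^{-2at}+e^{-2(t_1-t)})\big)\quad\text{on }[s_0,t_1],
\]
so that $J_1\ge\alpha^2(ct_1-C)$. Thus $c_1<0$ at $\beta=-M_0\alpha$ when $t_1$ is large. Since $a\le m$ we have $|J_1|\le C\alpha$, so $c_1>0$ at $\beta=-\sqrt\lambda$. Hence $c_1$ vanishes for some $\beta\in(-\sqrt\lambda,-M_0\alpha)$. By \eqref{outer}, $w\le-c(\alpha+|\beta|)$ on $[1,2]$.

In both cases $u$ solves $(L_\lambda-h)u=f(u)$, where $h=e^{2kt}\beta g/w$ on $[1,2]$ and $h=0$ elsewhere. The signs of $\beta$ and $w$ agree on $[1,2]$, so $h\ge0$. By \eqref{proj}, $w/(\alpha+|\beta|)$ is bounded in $C^{2k}([1,2])$, and it stays away from $0$ there. Hence $h$ is bounded in $C^2(\oO)$, and it converges in $C^1(\oO)$ along a sequence $t_1\to\infty$. The energies are bounded because $\|w\|_\varrho\le C$, while $\|u\|_\infty\ge ce^{at_1}\to\infty$.\qed

\end{document}
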